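\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\normop}[1]{\lVert #1\rVert_{\mathrm{op}}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{A Short Proof of the $d^{1/4-1/(2q)}$-Approximation\\ for the $2\to q$ Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $2\to q$ norm of $X\in\R^{n\times d}$ is the largest value of $\norm{Xv}_q$ on the
Euclidean unit sphere. Hopkins and Tiegel showed that for even $q$ it can be approximated
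within a factor of $d^{1/4-1/(2q)}$ in time $O(n^2d^2+nd^3)$.

We obtain the same factor and runtime with a simpler algorithm and a half-page proof. The
algorithm takes one eigenvector step from each row and from each vector of an orthonormal
basis. The analysis consists of a trace inequality that does not involve $q$, one use of
Jensen's inequality, and one use of H\"older's inequality. It works for every real $q\ge4$,
and it extends to a factor of $(4d/k)^{1/4-1/(2q)}$ in time $(2n)^k\cdot\mathrm{poly}(n,d)$.
\end{abstract}

\section{Introduction}

This paper concerns the problem of approximating
\[
  \norm{X}_{2\to q}=\max_{\norm{v}_2=1}\norm{Xv}_q ,\qquad X\in\R^{n\times d}.
\]
For $q=2$ this is an eigenvalue computation. For $q>2$ it asks for the direction in which
the rows of $X$ have the largest $q$-th moment. That problem is tied to Small Set Expansion
and to quantum separability \cite{BBHKSZ}, and also to robust statistics \cite{HT}.

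\paragraph{Previous polynomial-time algorithms.}
Steinberg \cite{Ste} approximated the $2\to4$ norm within $n^{1/8}$ by interpolation. Guth,
Maldague, and Urschel \cite{GMU} reached $O(n^{1/12})$ by trying the rows of $X$ as
candidate directions. After sparsification their bound becomes $O(d^{1/6})$, see \cite{HT}.
The best polynomial-time exponent we know of is due to Hopkins and Tiegel \cite{HT}, who
obtain $d^{1/8}$ for $q=4$ and $d^{1/4-1/(2q)}$ for every even $q$.

\paragraph{Our contribution.}
We give a simpler proof of their main theorem, and we drop the requirement that $q$ be even.

\begin{theorem}[See Theorem~\ref{thm:full} for the full version]\label{thm:intro}
Let $q=2$, or let $q\ge4$ be real. Given $X\in\R^{n\times d}$, one can deterministically
find, in time $O(n^2d^2+nd^3)$, a unit vector $\hat v$ with
$\norm{X}_{2\to q}\le d^{1/4-1/(2q)}\,\norm{X\hat v}_q$.
\end{theorem}

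The proof in \cite{HT} bounds the objective by the Frobenius norm of a tensor of order
$q-2$. It bounds this in turn by the operator norm of a matrix $\tilde M$, whose
coefficients are the operator norms of $n$ further matrices. It then estimates the two
levels separately, and controls the $q$-th moment of the row lengths by a multi-index
expansion.

Our proof needs no tensors, no matrix $\tilde M$, and no estimate on row lengths. It uses a
single family of $d\times d$ matrices. The dimension enters only through the following fact
(Lemma~\ref{lem:start}), which has a one-line proof.
\begin{quote}
\emph{If $H$ is a nonnegative combination of the matrices $x_jx_j^\top$, where $x_j$ are the
rows of $X$, then some row or basis vector has Rayleigh quotient at least
$\normop{H}/\sqrt d$.}
\end{quote}

\subsection{Further Consequences}

Two short additions follow the main proof, which depends on neither.
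Section~\ref{sec:sos} checks that the simpler algorithm still yields a sum-of-squares
certificate, which is what the statistical applications in \cite{HT} require.
Section~\ref{sec:tradeoff} replaces single rows by signed sums of rows. For
$n\le d^{O(1)}$ and $\alpha\in(0,1]$, this gives a factor of
$O(d^{(1-\alpha)(1/4-1/(2q))})$ in time $\exp(\tilde O(d^\alpha))$. The exponent is half of
the one that Bhattiprolu, Ghosh, Guruswami, Lee, and Tulsiani \cite{BGGLT} achieve in this
time for general forms of degree $q$.

\subsection{Related Works}

The closest work is \cite{HT}. The matrices $M_y$ below, and the H\"older estimate of their
top eigenvalue, come from there. For $q=4$, our expansion of $\tr H^2$ is their expansion of
a Frobenius norm. What we add is to bound this expansion by a multiple of $\tr H$, which
gives a statement free of $q$, and to reach all $q\ge4$ from it by Jensen's inequality.

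Using rows as candidates is the idea of \cite{GMU}. Fixing all but two arguments of a form
and solving the remaining eigenvalue problem is a standard method in polynomial optimization
\cite{HLZ,BGGLT}. The halved exponent appears in \cite{BGGLT} for forms with nonnegative
coefficients, a property that $\norm{Xv}_q^q$ generally lacks. The sampling in
Section~\ref{sec:tradeoff} is Maurey's empirical method \cite{Pis}. For
$(1+\varepsilon)$-approximations in time subexponential in $n$, see Jeronimo, Wu, and Xu
\cite{JWX}.

\section{Technical Overview}

\subsection{Notation and Set-Up}

Let $x_1,\dots,x_n\in\R^d$ be the rows of $X$. We assume $X\ne0$, discard zero rows, and put
$\bar x_j=x_j/\norm{x_j}_2$. Let $r\le\min\{n,d\}$ be the rank of $X$, and let
$e_1,\dots,e_r$ be an orthonormal basis of the span of the rows. Define the set of
\emph{starting vectors} and, for $y\in\R^d$, a positive semidefinite matrix:
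\[
  S=\{\bar x_1,\dots,\bar x_n,\;e_1,\dots,e_r\},
  \qquad
  M_y=\sum_{j}|\ip{x_j,y}|^{q-2}\,x_jx_j^\top .
\]
Note that $y^\top M_y\,y=\norm{Xy}_q^q$.

We count real operations, including powers, at unit cost. As in \cite{HT}, a top eigenvector
of a symmetric $d\times d$ matrix costs $O(d^3)$. The expectation norms used there differ
from ours by the factor $n^{-1/q}$, which does not affect any ratio.

\subsection{The Idea for the \texorpdfstring{$2\to4$}{2-to-4} Norm}

Let $q=4$, let $v$ be an optimal direction, and scale so that $\norm{Xv}_4=1$. Then
$\normop{M_v}\ge1$. The algorithm does not know $M_v$, but there is a symmetry:
\[
  y^\top M_v\,y=\sum_j\ip{x_j,v}^2\ip{x_j,y}^2=v^\top M_y\,v .
\]
So if $y$ has a large Rayleigh quotient for the unknown matrix $M_v$, then the known matrix
$M_y$ has a large eigenvalue. In that case $y$ or the top eigenvector of $M_y$ is a good
direction.

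It remains to find such a $y$. The basis vectors control $\tr M_v$, so one of them has
Rayleigh quotient at least $1/d$. This alone gives a $d^{1/4}$-approximation. The rows
control the ratio $\tr M_v^2/\tr M_v$. Using both improves $1/d$ to $1/\sqrt d$, and hence
$d^{1/4}$ to $d^{1/8}$. For $q>4$ the only change is that Jensen's inequality replaces the
symmetry.

\section{Approximating \texorpdfstring{$2\to q$}{2-to-q} Norms}

\begin{theorem}\label{thm:full}
Let $q\ge4$ be real. For $y\in S$ let $u_y$ be a top unit eigenvector of $M_y$, and set
\[
  L=S\cup\{u_y: y\in S\},\qquad B=\max_{\hat v\in L}\norm{X\hat v}_q .
\]
The list $L$ has at most $2(n+r)$ unit vectors. Both $L$ and $B$ can be computed in time
$O(n^2d^2+nd^3)$, and
\[
  B\;\le\;\norm{X}_{2\to q}\;\le\;r^{1/4-1/(2q)}\,B .
\]
\end{theorem}

Since $r\le d$, the best vector of $L$ proves Theorem~\ref{thm:intro} for $q\ge4$. For
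$q=2$, a top eigenvector of $X^\top X$ is optimal. The theorem also solves the certification
problem: $d^{1/4-1/(2q)}B$ is always an upper bound on the norm, and it is at most
$d^{1/4-1/(2q)}\alpha$ whenever the norm is at most $\alpha$.

We need one lemma, proved directly after the theorem.

\begin{lemma}\label{lem:start}
Let $H=\sum_jc_j\,x_jx_j^\top$ with all $c_j\ge0$. Then some $y\in S$ satisfies
$y^\top Hy\ge\normop{H}/\sqrt r$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
The lower bound holds because $L$ consists of unit vectors. For the upper bound, scale $X$
so that $\norm{X}_{2\to q}=1$, and let $v$ be a unit vector with $\norm{Xv}_q=1$. Then
$\normop{M_v}\ge v^\top M_v\,v=1$, so Lemma~\ref{lem:start} gives $y\in S$ with
$y^\top M_v\,y\ge r^{-1/2}$.

\medskip\noindent\textbf{Exchanging $v$ and $y$.}
Put $a_j=|\ip{x_j,v}|$ and $b_j=|\ip{x_j,y}|$. The weights $a_j^q$ sum to $1$, and
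$t\mapsto t^{(q-2)/2}$ is convex on $[0,\infty)$. Summing over the $j$ with $a_j\neq0$,
Jensen's inequality gives
\begin{equation}\label{eq:jensen}
  v^\top M_y\,v
  =\sum_j a_j^q\Big(\frac{b_j^2}{a_j^2}\Big)^{\frac{q-2}2}
  \ge\Big(\sum_j a_j^{q-2}b_j^2\Big)^{\frac{q-2}2}
  =\big(y^\top M_v\,y\big)^{\frac{q-2}2}
  \ge r^{-\frac{q-2}4}.
\end{equation}

\noindent\textbf{The eigenvector step.}
Both $y$ and $u_y$ lie in $L$, so H\"older's inequality gives
\begin{equation}\label{eq:holder}
  v^\top M_y\,v\le\normop{M_y}
  =\sum_j|\ip{x_j,y}|^{q-2}\ip{x_j,u_y}^2
  \le\norm{Xy}_q^{q-2}\,\norm{Xu_y}_q^2\le B^q .
\end{equation}
Hence $B\ge r^{-(q-2)/(4q)}=r^{-(1/4-1/(2q))}$, as claimed.

\medskip\noindent\textbf{Runtime.}
Gram--Schmidt finds the basis in time $O(nd^2)$. For each of the at most $2n$ starting
vectors, forming $M_y$, finding $u_y$, and evaluating both candidates takes time
$O(nd^2+d^3)$.
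\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:start}]
Let $\beta=\max_{y\in S}y^\top Hy\ge0$. The basis vectors give
$\tr H=\sum_{l=1}^re_l^\top He_l\le r\beta$. The rows then give
\[
  \normop{H}^2\le\tr H^2=\sum_jc_j\,x_j^\top Hx_j
  \le\beta\sum_jc_j\norm{x_j}_2^2=\beta\tr H\le r\beta^2 . \qedhere
\]
\end{proof}

This completes the proof of the main theorem.

\subsection{Sum-of-Squares Certificate}\label{sec:sos}

A separate theorem of \cite{HT} gives the upper bound as a sum-of-squares proof. The
argument below is theirs, adapted to our list, and we claim no novelty for it.

\begin{proposition}
Let $q=2m\ge4$ be even and let $c=r^{(q-2)/4}B^q$. Then
$c\norm{v}_2^q-\sum_j\ip{x_j,v}^q$ is a sum of squares of polynomials in $v$ of degree $m$.
\end{proposition}

\begin{proof}
Write $f\preceq g$ if $g-f$ is a sum of squares. The bound $\normop{M_y}\le B^q$ in
\eqref{eq:holder} holds for every $y\in S$, so $v^\top M_y\,v\preceq B^q\norm v_2^2$. By
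convexity, $\norm{x_j}_2^{q-2}\le r^{m-2}\sum_l\ip{x_j,e_l}^{q-2}$. Therefore
$F=\sum_j\ip{x_j,v}^2x_j^{\otimes(q-2)}$ satisfies
\[
  \norm F_2^2=\sum_j\ip{x_j,v}^2\norm{x_j}_2^{q-2}\;v^\top M_{\bar x_j}v
  \;\preceq\;B^q\norm v_2^2\cdot r^{m-2}\sum_{l=1}^r v^\top M_{e_l}v
  \;\preceq\;c^2\norm v_2^4 .
\]
Contracting $m-2$ modes of $F$ with $v$ gives $G=\sum_j\ip{x_j,v}^mx_j^{\otimes m}$.
Lagrange's identity, applied to each entry of $G$, gives
$\norm G_2^2\preceq\norm v_2^{q-4}\norm F_2^2$. Expanding
$\norm{G-c\,v^{\otimes m}}_2^2\succeq0$, we get
\[
  2c\sum_j\ip{x_j,v}^q\;\preceq\;\norm G_2^2+c^2\norm v_2^q\;\preceq\;2c^2\norm v_2^q .
\]
Now divide by $2c>0$. The difference is a form of degree $2m$, so the polynomials being
squared have degree $m$.
\end{proof}

\subsection{Trading Time for Accuracy}\label{sec:tradeoff}

The approximation factor in Theorem~\ref{thm:full} depends on $S$ only through
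Lemma~\ref{lem:start}. A larger set of starting vectors can therefore improve it.

\begin{theorem}
Let $q\ge4$ be real and let $1\le k\le r$ be an integer. In time $O((2n)^k(nd^2+d^3))$ one
can find a unit vector $\hat v$ with
$\norm{X}_{2\to q}\le(4r/k)^{1/4-1/(2q)}\norm{X\hat v}_q$.
\end{theorem}

\begin{proof}
Run the same algorithm on the set $S_k$ that consists of $e_1,\dots,e_r$ and the
normalizations of all nonzero sums $\pm\bar x_{j_1}\pm\dots\pm\bar x_{j_k}$, with
repetitions allowed. Let $H$ be as in Lemma~\ref{lem:start}, scaled so that $\normop H=1$,
and let $\beta=\max_{y\in S_k}y^\top Hy$. It suffices to show $\beta\ge(4r/k)^{-1/2}$,
because \eqref{eq:jensen} and \eqref{eq:holder} then hold with $4r/k$ in place of $r$.

Take a unit vector $w$ with $Hw=w$, and set $s=\sum_jc_j|\ip{x_j,w}|\,\norm{x_j}_2>0$. By
Cauchy--Schwarz,
\[
  s^2\le(w^\top Hw)\tr H\le r\beta .
\]
Let $\xi$ equal $\operatorname{sign}(\ip{x_j,w})\,\bar x_j$ with probability
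$c_j|\ip{x_j,w}|\,\norm{x_j}_2/s$. Then $\E\xi=Hw/s=w/s$. Let $Y$ be the sum of $k$
independent copies of $\xi$. Every value of $Y$ is a multiple of a vector in $S_k$, and
$H-ww^\top$ is positive semidefinite. Hence
\[
  \frac{k^2}{s^2}=\ip{\E Y,w}^2\le\E\,Y^\top HY\le\beta\,\E\norm Y_2^2
  =\beta\Big(k+\frac{k(k-1)}{s^2}\Big).
\]
It follows that $k\le\beta(s^2+k-1)\le r\beta^2+k\beta$. If
$\beta<\frac12\sqrt{k/r}\le\frac12$, the right-hand side is less than $k/4+k/2$, a
contradiction.
\end{proof}

\end{document}
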